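\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=2.5cm, bottom=2.5cm, left=2cm, right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}[1]{\mathbb{E}\bigl[#1\bigr]}
\newcommand{\Pp}[1]{\mathbb{P}(#1)}
\newcommand{\step}[2]{\smallskip\emph{Step~#1: #2.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GP}{GP}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Convex order and percolation on grandparent graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'enard and S\'enizergues proved that the critical parameter of bond percolation on the grandparent graph of a Bienaym\'e tree strictly decreases when the offspring law increases in the convex order, provided that the smaller law is supported below an explicit integer $N(m)\sim m^4$, where $m$ is the common mean.
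We give a short self-contained proof of this theorem, with the same $N(m)$.
The main simplification is that, after adding a fixed multiple of each generating function to its derivative, the comparison becomes a chain of two elementary inequalities.
We also show that $N(m)$ is optimal at first order as $m\to\infty$, which was known up to a factor $2$.
\end{abstract}

\section{Introduction}

\subsection{Model and question}

Consider a Bienaym\'e (or Galton--Watson) tree $T$ in which the number of children of each vertex is distributed as a random variable $X$ on $\Z_+=\{0,1,2,\dots\}$, with finite mean $m>1$.
Its \emph{grandparent graph} $\GP(T)$ has the same vertices as $T$ and two kinds of edges: \emph{short} edges between parents and children, and \emph{long} edges between grandparents and grandchildren.
Given $T$, each edge is open with probability $p$, independently of the others.
Writing $\mathcal C$ for the open cluster of the root, we set
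\[
p_c(X):=\inf\bigl\{p\in[0,1] : \Pp{|\mathcal C|=\infty}>0\bigr\},
\]
where $\mathbb P$ averages over the tree as well as over the states of the edges.

Without the long edges, the threshold would be $1/m$ whatever the law of $X$, see Lyons~\cite{Lyo90}.
With them, the mean no longer determines the threshold, and one may ask: \emph{does a more dispersed offspring law make percolation easier?}

Dispersion is measured here by the convex order~\cite{SS07}.
For integrable $X$ and $Y$, the notation $X\preceq_{\mathrm{cx}}Y$ means that $\Ec{h(X)}\leq\Ec{h(Y)}$ for all convex $h:\Z_+\to\R$.
When moreover the two laws are distinct, we write $X\prec_{\mathrm{cx}}Y$.

\subsection{Main result: a short proof of the comparison theorem}

Our purpose is to give a simpler proof of the following answer to this question.

\begin{theorem}[{M\'enard and S\'enizergues~\cite[Theorem~1]{MS26}}]\label{thm:main}
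Let $X\prec_{\mathrm{cx}}Y$ be $\Z_+$-valued random variables with common mean $m>1$. Suppose that, almost surely,
\[
X\leq N(m):=\left\lfloor 1+\frac{(m-1)^2(m^3+1)}{m}\right\rfloor .
\]
Then $p_c(X)>p_c(Y)$.
\end{theorem}

Let $\phi$ and $\psi$ be the generating functions of $X$ and $Y$.
As in~\cite{MS26}, the theorem reduces to an inequality $\psi'(y)<\phi'(x)$, where $x$ and $y$ solve fixed point equations driven by $\phi$ and $\psi$ respectively.
The difficulty is that the function and the point both change, with opposite effects.
We handle the two changes together by proving that
\begin{equation}\label{eq:chain}
\psi'(y)+c\,\psi(y)\;\leq\;\phi'(y)+c\,\phi(y)\;<\;\phi'(x)+c\,\psi(y),
\qquad\text{where } c:=\frac{(m-1)(m^3+1)}{m},
\end{equation}
and cancelling $c\,\psi(y)$.
The constant $c$ acts as a Lagrange multiplier for the fixed point equation, and it depends only on $m$.
The support assumption says exactly that $X-1+c\leq mc$, and both inequalities use it in this form.

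\subsection{The bound of Theorem~\ref{thm:main} is asymptotically optimal}

By~\cite[Theorem~4]{MS26}, the best support bound in Theorem~\ref{thm:main} is at most $(2+o(1))m^4$ as $m\to\infty$.
The following complement, which plays no role in the proof of Theorem~\ref{thm:main}, shows that it is $(1+o(1))m^4$.

\begin{theorem}\label{thm:sharp}
Let $\epsilon>0$. For all large enough $m$, there are $\Z_+$-valued random variables $X\prec_{\mathrm{cx}}Y$ with mean $m$ such that $X\leq(1+\epsilon)m^4$ almost surely and $p_c(X)<p_c(Y)$.
\end{theorem}

\subsection{Related work and comparison with the original proof}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{MS26}, and we keep several of its ideas.
These are the decomposition of the cluster at closed long edges with its parity argument, the fixed point~\eqref{eq:fixed} with its bounds~\eqref{eq:bounds}, and the flattening of a test function $k\mapsto(k+a)y^{k-1}$ beyond its maximum.
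The expression~\eqref{eq:M} below is also obtained there.
We prove everything we use, apart from the branching property and the classical extinction criterion.

The original proof goes through thirteen intermediate statements, and ours through three. The savings come from the following changes.
\begin{itemize}
\item In~\cite[Lemmas~19--22]{MS26}, the parameter $a$ is tuned to $y$ and to the support of $X$.
The difference $\psi'(y)-\phi'(x)$ is split into two terms, each is bounded by a multiple of $\psi(y)-\phi(y)$, and the resulting rational function of $(p,y)$ is then estimated.
The constant multiplier in~\eqref{eq:chain} makes this analysis unnecessary.
Working with discrete increments also removes the side conditions $y\geq\frac12$ and $m\geq\sqrt2$.
\item In~\cite[Theorem~10 and Lemma~12]{MS26}, the critical equation is shown to be strictly monotone in $p$, by means of the implicit function theorem and estimates on partial derivatives.
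We only need continuity in $p$. In exchange, we do not recover the fact that this equation has a unique root.
\item The three-variable generating function of~\cite[Proposition~9 and Lemma~11]{MS26}, and the linear systems for its derivatives, are replaced by a scalar recursion.
This is the usual first moment computation along a distinguished line of descent, see for instance~\cite{LPP95}.
\end{itemize}

Two of the ingredients have older relatives.
\v{S}pakulov\'a~\cite{Spa09} computed critical parameters of tree-like graphs, including Trofimov's transitive grandparent graph~\cite{Tro85}, from branching processes indexed by pieces of the graph.
Leskel\"a and Ngo~\cite[Section~4.2]{LN17} modified $k\mapsto ks^k$ into a convex function in order to compare derivatives of generating functions in the configuration model.
For oriented percolation on trees with long edges, we refer to~\cite{dLRV19,dLSV23,CGR25}.

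\subsection{Organisation of the paper}

Section~\ref{sec:critical} locates $p_c(X)$ by means of an embedded branching process.
Section~\ref{sec:monotonicity} establishes~\eqref{eq:chain} and completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:counter} contains the counter-example of Theorem~\ref{thm:sharp}.

\subsection*{AI use}
The text and the proofs of this paper were written by Claude, an AI model. No step relies on a computer calculation.

\section{The critical parameter}\label{sec:critical}

In this section, the law of $X$ is arbitrary with finite mean $m>1$, and $\phi(s):=\Ec{s^X}$.

\subsection{Notation}

Let $p\in[0,\frac1m)$. We write $q:=1-p$ throughout.
Since $0\leq\phi'\leq m$, the map $s\mapsto q+pq\,\phi(s)$ is a contraction of $[0,1]$ with ratio at most $pm$. The equation
\begin{equation}\label{eq:fixed}
x=q+pq\,\phi(x)
\end{equation}
therefore has a unique solution $x=f_X(p)$ in $[0,1]$, which is positive and depends continuously on $p$.
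It can be rewritten as $1-x=p^2+pq(1-\phi(x))$, so the inequalities $0\leq1-\phi(x)\leq m(1-x)$ give
\begin{equation}\label{eq:bounds}
p^2\leq 1-f_X(p)\leq\frac{p^2}{1-pqm}.
\end{equation}
Finally, we set
\begin{equation}\label{eq:M}
M_X(p):=\frac{qm}{1-pm}-\frac{q^2v}{1-(pqv)^2},\qquad\text{where } v:=\phi'(f_X(p))\in[0,m].
\end{equation}
The function $M_X$ is continuous on $[0,\frac1m)$, and $M_X(0)=0$.
For fixed $m$ and $p$, the expression~\eqref{eq:M} is strictly decreasing in $v$.

\subsection{Cutting the cluster at closed long edges}

\begin{proposition}\label{prop:critical}
We have $0<p_c(X)\leq\frac1{m^2}$. Moreover, $M_X\leq1$ on $[0,p_c(X)]$ and $M_X\geq1$ on $[p_c(X),\frac1m)$.
\end{proposition}

\begin{proof}
Fix $p\in[0,\frac1m)$. We construct a branching process with mean $M_X(p)$ which survives exactly when $\mathcal C$ is infinite.

\step{1}{a branching process}
Denote by $\hat u$ the parent of $u$, and say that an edge is \emph{owned} by its endpoint farther from the root.
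A non-root vertex is a \emph{head} if it owns no open long edge.
Thus the children of the root are heads, and each vertex of a later generation is a head with probability $q$, independently.
For a head $u$, define:
\begin{itemize}
\item its \emph{block} $B_u$, the set of vertices $w$ such that $u$ is the last head on the path of $T$ from the root to $w$;
\item the set $\partial B_u$ of heads whose parent lies in $B_u$;
\item the graph $H_u$ on $B_u\cup\{\hat u\}$ formed by the open edges owned by vertices of $B_u$. These edges do have both endpoints in $B_u\cup\{\hat u\}$, because $u$ owns no open long edge.
\end{itemize}
The blocks partition the non-root vertices. Each one is a Bienaym\'e tree with mean $pm<1$, hence is almost surely finite.

The open subgraph of $\GP(T)$ is built from the root by attaching the graphs $H_u$ one at a time, in order of the generation of $u$.
Each $H_u$ meets the part already built at the single vertex $\hat u$, so attaching it creates no new connection within that part.
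Consequently, a vertex of $B_u$ lies in $\mathcal C$ if and only if $\hat u\in\mathcal C$ and this vertex is connected to $\hat u$ in $H_u$.

Call $w\in\partial B_u$ a \emph{successor} of $u$ if $\hat w$ is connected to $\hat u$ in $H_u$.
The heads whose parent lies in $\mathcal C$ are then exactly the children of the root, their successors, the successors of these, and so on.
To discover $(B_u,\partial B_u,H_u)$, we only need to reveal, for each vertex of $B_u$, its number of children, the state of the short edge it owns, and the states of the long edges its children own.
By the branching property, the explorations started from the heads of $\partial B_u$ are independent copies of the one started from $u$, and are independent of these data.
Hence the heads whose parent lies in $\mathcal C$ form a Bienaym\'e process, started from the children of the root.
As blocks are finite and $T$ is locally finite, this process survives if and only if $|\mathcal C|=\infty$.

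\step{2}{its mean}
Write $B=B_u$, and let $Z_n$ be the number of $w\in\partial B$ such that $\hat w$ is at distance $n$ from $u$ in $T$. Then $\Ec{Z_n}=(pm)^nqm$.

The long edges of $H_u$ divide its vertices into two connected components: those at even distance from $u$ in $T$, and those at odd distance, which include $\hat u$.
Each of the $|B|$ short edges owned by vertices of $B$ joins one component to the other.
So $w\in\partial B$ fails to be a successor exactly when $\hat w$ is at even distance from $u$ and all these short edges are closed.
Given $(B,\partial B)$, they are all closed with probability $q^{|B|}$. The mean number of successors is therefore
\begin{equation}\label{eq:mean}
\frac{qm}{1-pm}-\sum_{n\text{ even}}z_n,\qquad\text{where } z_n:=\Ec{q^{|B|}Z_n}.
\end{equation}

Now $q^{|B|}$ is $q$ times a product of independent factors, one for each child of $u$.
The factor is $1$ if the child is a head, and a copy of $q^{|B|}$ otherwise, so its mean is $x:=q+p\,\Ec{q^{|B|}}$.
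Hence $\Ec{q^{|B|}}=q\,\phi(x)$, which shows that $x$ solves~\eqref{eq:fixed} and thus equals $f_X(p)$.

To compute $z_n$, sort the heads counted by $Z_n$ according to the child of $u$ that leads to them.
If $u$ has $k$ children, there are $k$ choices for this child, while $u$ and the other children contribute a factor $qx^{k-1}$.
Averaging over $k$ gives $q\,\Ec{Xx^{X-1}}=qv$, with $v$ as in~\eqref{eq:M}.
The chosen child must be a head if $n=0$, and must lie in $B$ if $n\geq1$. Therefore
\[
z_0=qv\cdot q\qquad\text{and}\qquad z_{n}=qv\cdot p\,z_{n-1}\quad\text{for } n\geq1.
\]
Thus $z_n=q^2v\,(pqv)^n$, and~\eqref{eq:mean} equals $M_X(p)$.

\step{3}{conclusion}
The vertices joined to the root by open long edges alone form a Bienaym\'e tree with mean $pm^2$, so that $p_c(X)\leq\frac1{m^2}<\frac1m$.
By Steps~1 and~2 and the extinction criterion, $M_X(p)\leq1$ for $p<p_c(X)$ and $M_X(p)\geq1$ for $p_c(X)<p<\frac1m$.
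Since $M_X$ is continuous and vanishes at $0$, this forces $p_c(X)>0$ and $M_X(p_c(X))=1$.
\end{proof}

\section{Monotonicity in the convex order}\label{sec:monotonicity}

In this section, $X\prec_{\mathrm{cx}}Y$ have mean $m>1$ and generating functions $\phi$ and $\psi$.
For $p\in(0,\frac1m)$, we write $x:=f_X(p)$ and $y:=f_Y(p)$. Both lie in $(0,1)$.

\begin{lemma}\label{lem:order}
We have $x<y$.
\end{lemma}

\begin{proof}
As the laws differ, there is a $j$ with $\Pp{X=j}>\Pp{Y=j}$.
The second differences of $k\mapsto x^k$ are positive, so $k\mapsto x^k+\delta\mathbf 1_{\{k=j\}}$ is still convex for small $\delta>0$.
Applying the convex order to this function yields $\phi(x)<\psi(x)$.
By~\eqref{eq:fixed}, we get $x-pq\,\psi(x)<q=y-pq\,\psi(y)$, and the function $s\mapsto s-pq\,\psi(s)$ is increasing.
\end{proof}

The next proposition is the only place where the support assumption is used.

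\begin{proposition}\label{prop:derivatives}
If $X\leq N(m)$ almost surely and $0<p\leq\frac1{m^2}$, then $\psi'(y)<\phi'(x)$.
\end{proposition}

\begin{proof}
It suffices to prove~\eqref{eq:chain}. With $c>0$ as defined there, we have $N:=N(m)=\lfloor1+(m-1)c\rfloor$.
By~\eqref{eq:bounds} applied to $Y$,
\[
\frac1{1-y}\geq\frac{1-pqm}{p^2}=\frac1p\Bigl(\frac1p-m\Bigr)+m\geq m^2(m^2-m)+m=mc+1 .
\]
Hence
\begin{equation}\label{eq:c}
N-1+c\;\leq\; mc\;\leq\;\frac{y}{1-y}.
\end{equation}

\step{1}{changing the law}
The function $g(k):=ky^{k-1}+cy^k$ on $\Z_+$ has increments
\[
g(k+1)-g(k)=(1-y)\,y^{k-1}(b-k),\qquad\text{where } b:=\frac{y}{1-y}-cy,
\]
and $b\geq N-1$ by~\eqref{eq:c}.
Let $g^*$ be the function with $g^*(0)=g(0)$ and increments $(1-y)\,y^{k-1}\max(b-k,0)$.
These are non-increasing and eventually zero, so $g^*$ is concave and bounded.
Moreover $g\leq g^*$, with equality on $\{0,\dots,N\}$. Therefore
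\[
\psi'(y)+c\,\psi(y)=\Ec{g(Y)}\leq\Ec{g^*(Y)}\leq\Ec{g^*(X)}=\Ec{g(X)}=\phi'(y)+c\,\phi(y).
\]

\step{2}{changing the point}
By~\eqref{eq:c} again, the derivative of $\phi'+c\,\phi$ on $[0,1]$ is at most
\[
\phi''(1)+c\,\phi'(1)=\Ec{X(X-1+c)}\leq m^2c<\frac{c}{pq}.
\]
We have $y-x>0$ by Lemma~\ref{lem:order}, and $y-x=pq\,(\psi(y)-\phi(x))$ by~\eqref{eq:fixed}. It follows that
\[
\phi'(y)+c\,\phi(y)<\phi'(x)+c\,\phi(x)+\frac{c}{pq}\,(y-x)=\phi'(x)+c\,\psi(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p=p_c(X)$. By Proposition~\ref{prop:critical}, we have $0<p\leq\frac1{m^2}$ and $M_X(p)=1$.
Since~\eqref{eq:M} is strictly decreasing in $v$, Proposition~\ref{prop:derivatives} gives $M_Y(p)>1$.
Proposition~\ref{prop:critical} applied to $Y$ then shows that $p>p_c(Y)$.
\end{proof}

\section{A counter-example just above the bound}\label{sec:counter}

The counter-examples of~\cite[Lemma~24]{MS26} spread an atom at $k$ to $k-1$ and $k+1$.
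We gain a factor $2$ by spreading it to $k-1$ and a distant point instead.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $m$ be large and $k:=\lfloor(1+\epsilon)m^4\rfloor$.
Choose $X\leq k$ with mean $m$ such that $\Pp{X=k}>0$ and $\Ec{X^2}\leq2m^2$.
For instance, mix the law with mean $m$ on $\{\lfloor m\rfloor,\lceil m\rceil\}$ and the law with mean $m$ on $\{0,k\}$, giving the second a small enough weight.

\step{1}{a lower bound on $p_c(X)$}
At $p=k^{-1/2}$, the bound~\eqref{eq:bounds} gives $1-f_X(p)=O(m^{-4})$ as $m\to\infty$.
Since $\phi''\leq2m^2$ on $[0,1]$, we get $v=\phi'(f_X(p))=m-o(1)$, and so
\[
M_X(p)\leq\frac{m}{1-pm}-q^2v=pm^2+o(1)=(1+\epsilon)^{-1/2}+o(1).
\]
For large $m$ this is less than $1$, so that $p_c(X)>k^{-1/2}$ by Proposition~\ref{prop:critical}.

\step{2}{construction of $Y$}
Now take $p=p_c(X)$. Since $kp^2>1$, there is an integer $j\geq2$ such that $(1-\frac1j)(k-1)>k(1-p^2)$.
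Let $\xi$ be a Bernoulli variable with parameter $\frac1j$, independent of $X$, and set
\[
Y:=X+(j\xi-1)\mathbf 1_{\{X=k\}}.
\]
Then $\mathbb E[Y\mid X]=X$ and $\Pp{Y>k}>0$, so $X\prec_{\mathrm{cx}}Y$ by Jensen's inequality.
With the notation of Section~\ref{sec:monotonicity}, we have $x<y\leq1-p^2$ by Lemma~\ref{lem:order} and~\eqref{eq:bounds}.
Discarding the positive contribution of the atom of $Y$ at $k-1+j$, we obtain
\[
\psi'(y)-\phi'(x)\geq\psi'(y)-\phi'(y)\geq\Pp{X=k}\,y^{k-2}\Bigl(\bigl(1-\tfrac1j\bigr)(k-1)-ky\Bigr)>0 .
\]
Hence $M_Y(p)<M_X(p)=1$, and Proposition~\ref{prop:critical} gives $p<p_c(Y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGR25}
O.~Couronn\'e, S.~Gallo and L.~T.~Rolla.
The critical curve of long-range percolation on oriented trees.
arXiv:2510.03922, 2025.

\bibitem{dLRV19}
B.~N.~B.~de Lima, L.~T.~Rolla and D.~Valesin.
Monotonicity and phase diagram for multirange percolation on oriented trees.
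\emph{Random Structures Algorithms}, 55(1):160--172, 2019.

\bibitem{dLSV23}
B.~N.~B.~de Lima, R.~Szab\'o and D.~Valesin.
Multirange percolation on oriented trees: critical curve and limit behavior.
\emph{Random Structures Algorithms}, 62(2):519--541, 2023.

\bibitem{LN17}
L.~Leskel\"a and H.~Ngo.
The impact of degree variability on connectivity properties of large networks.
arXiv:1508.03379, version of January 2017.

\bibitem{Lyo90}
R.~Lyons.
Random walks and percolation on trees.
\emph{Ann. Probab.}, 18(3):931--958, 1990.

\bibitem{LPP95}
R.~Lyons, R.~Pemantle and Y.~Peres.
Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes.
\emph{Ann. Probab.}, 23(3):1125--1138, 1995.

\bibitem{MS26}
L.~M\'enard and D.~S\'enizergues.
Percolation on grandparent graphs of Bienaym\'e trees.
arXiv:2611.09762, 2026.

\bibitem{SS07}
M.~Shaked and J.~G.~Shanthikumar.
\emph{Stochastic Orders}.
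Springer, 2007.

\bibitem{Spa09}
I.~\v{S}pakulov\'a.
Critical percolation of virtually free groups and other tree-like graphs.
\emph{Ann. Probab.}, 37(6):2262--2296, 2009.

\bibitem{Tro85}
V.~I.~Trofimov.
Automorphism groups of graphs as topological groups.
\emph{Math. Notes}, 38:717--720, 1985.

\end{thebibliography}

\end{document}
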